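\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Total particle creation in a static 1+1 dimensional black hole spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the total number of massive particles created between two surfaces of instantaneity of a static 1+1 dimensional black hole, with the vacuum on each surface fixed by the principle of Capri and Roy. If the surfaces are continued smoothly through the horizon, the Bogolubov transformation is unitarily implementable for every time interval, and the rate of creation tends to exactly four times the Hawking particle flux of one exterior region. We also obtain the late time spectrum and counting statistics. If the field is instead reflected at the horizon, the transformation is not implementable for any nonzero interval. This settles the question left open by Lamb, Capri and Roy.
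\end{abstract}
\maketitle

\section{Introduction}

Particles in a curved spacetime are defined by a splitting of the field into positive and negative frequencies. When the splitting is made afresh on each of a family of surfaces, one has to ask whether the resulting vacua lie in the same Fock space and, if they do, how many particles separate them.

Capri and Roy \cite{CR} make the splitting on the spacelike geodesic orthogonal to an observer's worldline, using the normal to this geodesic as the direction of time. A similar prescription is due to Massacand and Schmid \cite{MS}. Lamb, Capri and Roy \cite{LCR} applied it to a massive field in Witten's black hole \cite{Witten} and found that a stationary observer sees particle creation. Their coefficient $\beta$ was approximate, being valid for short times and bounded momenta. The total number of particles and the unitary implementability of the transformation were left undecided.

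Finite totals were afterwards found in expanding universes \cite{LC}. For a massless field on a flat cylinder, evolution between arbitrary Cauchy surfaces is implementable, whereas in higher dimensions it generally is not \cite{TV}. The corresponding problem for black holes is discussed in \cite{GP}. The Hawking flux \cite{Hawking} has been obtained from Hamiltonian evolution on horizon crossing surfaces \cite{MW}, and there are general results on the late time emergence of thermal radiation and of the Unruh state \cite{Unruh,FH,Univ}. Such limits of fixed observables do not control the total number of particles on a complete surface, because quanta can accumulate at ever higher momenta near the horizon. As far as we know this number has not been determined.

We determine its behaviour here for a class of black holes which includes Witten's. Let $\kappa$ be the surface gravity, $m>0$ the mass of the field and $\Gamma$ the transmission probability. The usual Hawking occupation number is
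\begin{equation}
\nu(\omega)=\frac{\Gamma(\omega)}{e^{2\pi\omega/\kappa}-1}.
\label{nu}
\end{equation}
For surfaces which pass smoothly through the horizon we prove that the number $N(T)$ of particles created in Killing time $T$ is always finite, and that
\begin{equation}
\lim_{T\to\infty}\frac{dN}{dT}=4\int_m^\infty\frac{d\omega}{2\pi}\,\nu(\omega).
\label{main}
\end{equation}
No cutoff or approximation is involved. For a reflecting horizon we prove that $N(T)$ is infinite whenever $T\neq0$.

In section II we describe the preferred surfaces and their vacua. In section III the field equation is solved in terms of stationary modes, and in section IV a conserved norm for these modes is compared with the norm which counts particles. This comparison is used in section V to find the frequency decomposition at early and late times. The particle creation is calculated in section VI.

\section{The preferred surfaces}

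We consider the metrics
\begin{equation}
ds^2=\ell(x)^2dT^2-dx^2,\qquad -\infty<x<\infty .
\end{equation}
The lapse $\ell$ is smooth, odd, and positive for $x>0$. We assume that $\ell'(0)=\kappa>0$, that $\ell(+\infty)=1$ and that $\ell'$ is a Schwartz function. The two exterior regions meet at the bifurcation point $x=0$. The metric of \cite{LCR} has $\ell^2=1-e^{-q(X-r)}$ and $dx=dX/\ell$ in the right exterior, so that
\begin{equation}
\ell(x)=\tanh(qx/2),\qquad \kappa=q/2 .
\label{witten}
\end{equation}

The lines of constant $T$ are geodesics orthogonal to the stationary worldlines. They are therefore the surfaces of instantaneity of a stationary observer. If $\psi$ is the future normal derivative of the field $\phi$, the Klein-Gordon equation reads
\begin{equation}
\partial_T\phi=\ell\psi,\qquad
\partial_T\psi=\partial_x(\ell\,\partial_x\phi)-m^2\ell\phi .
\label{KG}
\end{equation}
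The positive frequency data of Capri and Roy are those with $\psi=-i\Omega\phi$, where $\Omega=(m^2-\partial_x^2)^{1/2}$. We write $\omega_k=(k^2+m^2)^{1/2}$. Complex data $f=(\phi,\psi)$ form the Hilbert space ${\cal K}=H^{1/2}(\R)\oplus H^{-1/2}(\R)$ with
\begin{equation}
\|f\|^2=\langle\phi,\Omega\phi\rangle+\langle\psi,\Omega^{-1}\psi\rangle ,
\label{norm}
\end{equation}
and the two signs of the frequency are the eigenspaces of
\begin{equation}
J(\phi,\psi)=(i\Omega^{-1}\psi,-i\Omega\phi),\qquad J^2=1 .
\end{equation}

Smooth data with compact support in $x\neq0$ form a dense subspace ${\cal D}$. It is invariant under the evolution $U(T)$ defined by (\ref{KG}), since a signal needs an infinite time $T$ to reach $x=0$. We show in section IV that $U(T)$ extends boundedly to ${\cal K}$. Conservation of the Klein-Gordon product $\langle f,Jf\rangle$ then gives $U^{-1}=JU^*J$. In the components $(\Omega^{1/2}\phi\pm i\Omega^{-1/2}\psi)/\sqrt2$ we have
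\begin{equation}
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
U(T)=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},
\label{bog}
\end{equation}
where the bar is complex conjugation in position space. The annihilation operators of two surfaces a time $T$ apart are related by $a_2=\alpha a_1+\beta a_1^\dagger$, and the first vacuum contains
\begin{equation}
N(T)=\tr\beta\beta^*
\end{equation}
particles of the second. By Shale's theorem \cite{Shale} the transformation is unitarily implementable if and only if $N(T)<\infty$.

There is a second way to treat the horizon. One may replace $\ell$ by $|\ell|$ in (\ref{KG}), so that $T$ increases to the future on both sides. The sine modes, which vanish at $x=0$, then evolve among themselves, as do the cosine modes. We call this a reflecting horizon. The mode expansion of \cite{LCR} is of this kind, while the parity argument in their short time estimate corresponds to an odd lapse. We therefore treat both cases, keeping to (\ref{KG}) until section VI\,D.

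\section{Modes of the field equation}

For $x>0$ introduce the tortoise coordinate $\rho$ by $d\rho=dx/\ell$, and on ${\cal H}=L^2(\R,d\rho)$ put
\begin{equation}
h=(-\partial_\rho^2+m^2\ell^2)^{1/2}.
\end{equation}
The potential is positive and tends rapidly to $0$ as $\rho\to-\infty$ and to $m^2$ as $\rho\to+\infty$. We use the following standard facts about such step potentials \cite{step}. They are usually stated for the evolution generated by $h^2$, and carry over to $h$ by the invariance principle.

The spectrum of $h$ is $[0,\infty)$ and is purely absolutely continuous. It is simple for $\omega<m$ and double for $\omega>m$. With $\theta$ the step function, the strong limits
\begin{equation}
P_\pm=\lim_{t\to\pm\infty}e^{ith}\,\theta(\rho-R)\,e^{-ith}
\label{P}
\end{equation}
exist, are independent of $R$, and are projections commuting with $h$. They vanish for $\omega<m$. For $\omega>m$, $P_-$ projects on the mode incident from $\rho=+\infty$ and $P_+$ on its complex conjugate. The squared overlap of these two modes is the reflection probability $1-\Gamma(\omega)$.

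For two rank one projections in two dimensions it follows that
\begin{equation}
(P_+-P_-)^2=\Gamma(h),
\label{PP}
\end{equation}
where we set $\Gamma=0$ for $\omega<m$. In the case (\ref{witten}) one has $\ell^2=(1+e^{-q\rho})^{-1}$, and it is known \cite{LL,FZ} that
\begin{equation}
\Gamma(\omega)=\frac{\sinh(2\pi\omega/q)\sinh(2\pi k/q)}{\sinh^2[\pi(\omega+k)/q]},
\qquad k=\sqrt{\omega^2-m^2}.
\label{grey}
\end{equation}

We next separate $\phi$ and $\psi$ into even and odd parts, labelled by $j=e,o$. Let $\phi_j$ and $\psi_j$ be $\sqrt2$ times their restrictions to $x>0$, and let $p_j=\ell\psi_j$. Because $\ell$ is odd, (\ref{KG}) becomes
\begin{equation}
\partial_T\phi_e=p_o,\quad \partial_Tp_o=-h^2\phi_e,\qquad
\partial_T\phi_o=p_e,\quad \partial_Tp_e=-h^2\phi_o .
\label{parity}
\end{equation}
Define
\begin{equation}
b=\frac{\pi}{2\kappa},\quad \gamma_e(\omega)=\tanh b\omega,\quad
\gamma_o(\omega)=\coth b\omega,\quad \Lambda_j=h\gamma_j(h),
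\end{equation}
and
\begin{equation}
u_j=\Lambda_j^{1/2}\phi_j,\qquad v_j=\Lambda_j^{-1/2}p_j .
\label{uv}
\end{equation}
Since $\Lambda_e\Lambda_o=h^2$, the solution of (\ref{parity}) is
\begin{equation}
U(T)=e^{ThG},\qquad G(u_e,v_e,u_o,v_o)=(v_o,-u_o,v_e,-u_e).
\label{rot}
\end{equation}
The constant matrix $G$ is real and antisymmetric, with double eigenvalues $-i\epsilon$, $\epsilon=\pm1$. On the corresponding eigenspaces $U(T)=e^{-i\epsilon Th}$. In particular the norm of ${\cal H}^4$ is conserved. It is the one particle norm of the Hartle-Hawking state \cite{HH}, whose Euclidean description \cite{Jacobson} suggests the argument of the next section.

\section{Comparison of norms}

We claim that the map
\begin{equation}
S_j:\ \Lambda_j^{1/2}\phi_j\mapsto\Omega^{1/2}\phi ,
\end{equation}
defined for $\phi\in C_c^\infty(\R\setminus\{0\})$ of parity $j$, extends to a bounded invertible operator from ${\cal H}$ onto the functions of that parity in $L^2(dx)$. We claim also that
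\begin{equation}
(S_jS_j^*)^{-1}=\gamma_j(\Omega)+\text{compact}.
\label{compare}
\end{equation}
The range of $S_j$ is dense. So is its domain, because $C_c^\infty$ is a core for $h^2$ and $\Lambda_j\le C(1+h)$ is injective. It therefore suffices to show that $\langle\phi_j,\Lambda_j\phi_j\rangle$ is equivalent to the squared $H^{1/2}$ norm of $\phi$, and that it differs from $\langle\phi,\Omega\gamma_j(\Omega)\phi\rangle$ by a compact form on $H^{1/2}$.

By the spectral theorem,
\begin{equation}
\langle\phi_j,\Lambda_j\phi_j\rangle=\inf_\Phi\int_0^b\!d\tau\!\int\!d\rho\,
\big(|\partial_\tau\Phi|^2+|\partial_\rho\Phi|^2+m^2\ell^2|\Phi|^2\big).
\label{dir}
\end{equation}
Here $\Phi=\phi_j$ at $\tau=0$. At $\tau=b$ the function $\Phi$ is free if $j=e$ and vanishes if $j=o$. The minimizers are $\cosh((b-\tau)h)\phi_e/\cosh bh$ and $\sinh((b-\tau)h)\phi_o/\sinh bh$.

We now make the conformal transformation
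\begin{equation}
\sinh\kappa z=e^{\kappa(\rho+i\tau)} .
\label{conf}
\end{equation}
It takes the region of integration to the right half of the strip $\Sigma=\{0<{\rm Im}\,z<b\}$. The edge $\tau=0$ goes to the positive real axis, on which we write $z=y$. The edge $\tau=b$ goes to the other two sides. Extending $\Phi$ to $\Sigma$ with parity $j$ in ${\rm Re}\,z$, and absorbing the factor $\sqrt2$, we find that (\ref{dir}) is the infimum of
\begin{equation}
E_w(\Phi)=\int_\Sigma d^2z\,\big(|\nabla\Phi|^2+m^2w|\Phi|^2\big),\qquad
w=\ell^2|\coth\kappa z|^2 .
\end{equation}
The infimum is over $\Phi\in H^1(\Sigma)$ of parity $j$ with boundary value $\tilde\phi(y)=\phi(x(y))$, and with $\Phi=0$ on ${\rm Im}\,z=b$ if $j=o$. The two infima agree because each may be taken over bounded functions of compact support, and because a point has zero $H^1$ capacity in the plane, so that $\Phi$ may be required to vanish near $z=0$.

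The weight $w$ is bounded, since $\ell^2\le Ce^{2\kappa\rho}/(1+e^{2\kappa\rho})$ and $|\cosh\kappa z|^2\le1+e^{2\kappa\rho}$. It is positive almost everywhere and tends to $1$ as $|{\rm Re}\,z|\to\infty$. Let $E_1$ be the same functional with $w=1$. By Rellich's theorem $E_w-E_1$ is a compact form on $H^1(\Sigma)$. As $E_w(\Phi)>0$ for $\Phi\neq0$, the Fredholm alternative shows that $E_w$ and $E_1$ are equivalent, and so are their minima.

A Fourier transform in $y$ gives
\begin{equation}
\min E_1=\langle\tilde\phi,\Omega\gamma_j(\Omega)\tilde\phi\rangle ,
\end{equation}
with $\Omega$ now acting in the variable $y$. The minimizers $\Phi_w$ and $\Phi_1$ are bounded linear functions of $\tilde\phi\in H^{1/2}$. Each is orthogonal, in its own form, to the admissible functions with zero boundary value. Hence
\begin{equation}
\min E_w-\min E_1=E_w(\Phi_1,\Phi_w)-E_1(\Phi_1,\Phi_w)
=m^2\!\int_\Sigma d^2z\,(w-1)\bar\Phi_1\Phi_w ,
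\end{equation}
which is a compact form. For Witten's metric we may take $e^{\kappa\rho}=\sinh\kappa x$. Then $y=x$ and the claim is proved.

For a general lapse we must still change the variable from $y$ to $x$. Near $x=0$ the function $\rho-\kappa^{-1}\ln x$ is smooth and even. Together with $y'=\tanh(\kappa y)/\ell$, this shows that $y(x)$ extends to an odd diffeomorphism of $\R$ with $y'-1$ Schwartz. For $0\le s\le1$ let
\begin{equation}
Y_s(x)=(1-s)x+sy(x),\qquad \phi_s=\phi\circ Y_s^{-1}.
\end{equation}
The maps $\phi\mapsto\phi_s$ and their inverses are uniformly bounded on $L^2$ and $H^1$, hence on $H^{1/2}$. Also $\partial_s\phi_s=-\xi_s\phi_s'$, where the functions $\xi_s'$ form a bounded set of Schwartz functions.

Put $a(k)=\omega_k\gamma_j(\omega_k)$ and $\hat g(k)=(2\pi)^{-1}\int g\,e^{-ikx}dx$. The $s$ derivative of $\langle\phi_s,\Omega\gamma_j(\Omega)\phi_s\rangle$ is a quadratic form in $\Omega^{1/2}\phi_s$ with momentum space kernel
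\begin{equation}
\widehat{\xi_s'}(k-k')\,\frac{a(k)a(k')}{\sqrt{\omega_k\omega_{k'}}}\;
\frac{k/a(k)-k'/a(k')}{k-k'} .
\end{equation}
The derivative of $k/a(k)$ is $O(\omega_k^{-3})$, and $\omega_{k'}/\omega_k$ and its reciprocal are at most $C(1+|k-k'|)$. The kernel is therefore $O(\omega_k^{-2}(1+|k-k'|)^{-n})$ for every $n$, uniformly in $s$, and is square integrable. Integration over $s$ shows that the change of variable adds only a Hilbert-Schmidt form. This completes the proof of the claim.

Since $\int\bar\phi\psi\,dx=\sum_j\langle\phi_j,p_j\rangle$, duality shows that $v_j$ is well defined and equals $S_j^*$ applied to the parity $j$ part of $\Omega^{-1/2}\psi$. Thus (\ref{uv}) identifies ${\cal K}$ with ${\cal H}^4$, and the two norms are equivalent. By (\ref{rot}), $U(T)$ is a strongly continuous group on ${\cal K}$ with
\begin{equation}
\sup_T\|U(T)\|<\infty .
\label{bounded}
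\end{equation}
In terms of $M_j=S_j^*S_j$ we have
\begin{equation}
\|f\|^2=\sum_j\big(\langle u_j,M_ju_j\rangle+\langle v_j,M_j^{-1}v_j\rangle\big),\qquad
J(u_j,v_j)=(iM_j^{-1}v_j,-iM_ju_j).
\label{JM}
\end{equation}

\section{Frequency decomposition at early and late times}

We say that a bounded operator $X$ has limits $X^\pm$ if $e^{ith}Xe^{-ith}\to X^\pm$ strongly as $t\to\pm\infty$. The limits of a product are the products of the limits. The limits of an inverse are the inverses of the limits, provided these are bounded. A compact operator has limits zero, because $e^{-ith}\to0$ weakly.

Let $\chi$ be continuous on $[m,\infty)$ with a finite limit $\chi(\infty)$. We first show that $S_j^{-1}\chi(\Omega)S_j$ has the limits
\begin{equation}
\chi^\pm=\chi(\infty)(1-P_\pm)+\chi(h)P_\pm .
\label{chi}
\end{equation}
Both operators are linear, multiplicative and norm continuous in $\chi$. By the Stone-Weierstrass theorem it is enough to take $\chi(\omega)=\omega^{-2}$. It is also enough to act on vectors $\Lambda_j^{1/2}g$, where $g$ has compact spectral support in $(0,\infty)$. Let $\phi_t=e^{-ith}g$. Regarding functions of $\rho$ as functions of $x$ with parity $j$, we have to prove that
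\begin{equation}
\Omega^{-2}\phi_t-h^{-2}P_\pm\phi_t\to0\quad\text{in }H^{1/2}\quad\text{as }t\to\pm\infty .
\label{want}
\end{equation}

Suppose that $P_\pm g=0$. By (\ref{P}) the wave packet leaves every region $\rho>R$. Since $\ell\to0$ at the horizon, $\int|\phi_t|^2\ell\,d\rho\to0$. Thus $\phi_t\to0$ in $L^2(dx)$, which implies (\ref{want}).

Suppose next that $P_\pm g=g$, and put $\eta_t=h^{-2}\phi_t$. Both $\eta_t$ and $h^2\eta_t$ tend to zero in $L^2$ on every region $\rho<R$. The first two derivatives of $\eta_t$ therefore do so as well, while remaining bounded in ${\cal H}$. Let $\zeta(x)$ be smooth and even, equal to $0$ for $|x|<1$ and to $1$ for $|x|>2$. Then $(1-\zeta)\eta_t\to0$ in $H^1(d\rho)$, and so in $H^{1/2}(dx)$ by section IV. Moreover
\begin{equation}
\Omega^2\zeta\eta_t-\phi_t=(\Omega^2-h^2)\zeta\eta_t+[h^2,\zeta]\eta_t-(1-\zeta)\phi_t .
\end{equation}
Each term on the right tends to zero in $L^2(dx)$, the first because $\Omega^2-h^2$ is a second order differential operator whose coefficients vanish at infinity. Applying $\Omega^{-2}$ gives (\ref{want}), and (\ref{chi}) follows.

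By (\ref{compare}), $M_j^{-1}=S_j^{-1}(S_jS_j^*)^{-1}S_j$ differs from $S_j^{-1}\gamma_j(\Omega)S_j$ by a compact operator. Its limits are therefore $1-P_\pm+\gamma_j(h)P_\pm$. From (\ref{JM}) we see that $J$ has the limits
\begin{equation}
J^\pm=J_H(1-P_\pm)+J_BP_\pm ,
\label{Jpm}
\end{equation}
where
\begin{equation}
J_H(u_j,v_j)=(iv_j,-iu_j),\qquad
J_B(u_j,v_j)=\big(i\gamma_j(h)v_j,-i\gamma_j(h)^{-1}u_j\big).
\end{equation}
These are the Hartle-Hawking and Boulware splittings. The second is needed only for $h\geq m$, where it is bounded. Both commute with $h$ and $P_\pm$, and also with $G$, since $\gamma_e\gamma_o=1$.

The splitting on the surface $T$, expressed in terms of data on the surface $T=0$, is
\begin{equation}
J_T=U(-T)JU(T).
\end{equation}
For $f$ in the eigenspace $\epsilon$ of $G$ and $T\to\pm\infty$,
\begin{equation}
JU(T)f=e^{-i\epsilon Th}J^{\pm\epsilon}f+o(1)=U(T)J^{\pm\epsilon}f+o(1).
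\end{equation}
Hence $J_T$ converges strongly to operators $J_{\pm\infty}$ which commute with $U$ and equal $J^{\pm\epsilon}$ on this eigenspace. In the same way $\chi_T=U(-T)\chi(\Omega)U(T)$ converges strongly, as $T\to+\infty$, to an operator $\chi_\infty$ equal to $\chi^{\epsilon}$ there. Indeed $\chi(\Omega)$ acts on $u_j$ as $S_j^{-1}\chi(\Omega)S_j$ and on $v_j$ as $M_jS_j^{-1}\chi(\Omega)S_jM_j^{-1}$, and both have the limits (\ref{chi}).

The total change in the splitting is
\begin{equation}
\Delta=J_{+\infty}-J_{-\infty}=\epsilon\,(J_B-J_H)(P_+-P_-).
\end{equation}
For either parity
\begin{equation}
(J_B-J_H)^2=2-\gamma_j(h)-\gamma_j(h)^{-1}=-\frac{4}{e^{2\pi h/\kappa}-1}.
\end{equation}
Combining this with (\ref{PP}) and (\ref{nu}) we obtain
\begin{equation}
\Delta^2=-4\nu(h).
\label{Delta}
\end{equation}

\section{Particle creation}

\subsection{Finite times}

For $f\in{\cal D}$, equation (\ref{KG}) gives
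\begin{equation}
\frac{d}{dT}\|U(T)f\|^2=2\,{\rm Re}\,\langle\Omega^{1/2}\phi,W\Omega^{-1/2}\psi\rangle ,
\label{dnorm}
\end{equation}
where $(\phi,\psi)=U(T)f$ and
\begin{equation}
W=\Omega^{1/2}\ell\,\Omega^{1/2}-\Omega^{-1/2}(m^2\ell-\partial_x\ell\,\partial_x)\Omega^{-1/2}.
\end{equation}
Write $\omega=\omega_k$, $\omega'=\omega_{k'}$ and $d=\omega\omega'+kk'+m^2$. Using $(\omega\omega'-kk'-m^2)\,d=m^2(k-k')^2$, the kernel of $W$ is
\begin{equation}
W(k,k')=\hat\ell(k-k')\,\frac{\omega\omega'-kk'-m^2}{\sqrt{\omega\omega'}}
=-\frac{m^2\,\widehat{\ell''}(k-k')}{\sqrt{\omega\omega'}\;d}.
\label{W}
\end{equation}

If $kk'\ge0$ then $d\ge\omega\omega'$. If $kk'<0$ then $d\ge2m^2$ and $|k|\le|k-k'|$. In both cases $d\ge c\,\omega^2(1+|k-k'|)^{-2}$ for some $c>0$. Since $|\partial_kd|\le2\omega'$ and $\ell''$ is Schwartz,
\begin{equation}
|W|+|\partial_kW|\le C_n\,\omega^{-3}(1+|k-k'|)^{-n}
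\end{equation}
for every $n$. Thus $\Omega(x+i)W$ is Hilbert-Schmidt. So is $(x+i)^{-1}\Omega^{-1}$, and therefore $W$ is of trace class.

Now $J_T=JU^*U$, so integrating (\ref{dnorm}) gives, in the components of (\ref{bog}),
\begin{equation}
J_T-J=\int_0^TB_t\,dt,\qquad B_t=U(-t)BU(t),\qquad
B=\begin{pmatrix}0&iW\\ iW&0\end{pmatrix}.
\label{duh}
\end{equation}
The integrand is continuous in trace norm. On the other hand
\begin{equation}
U(T)(J_T-J)=[J,U]=2\begin{pmatrix}0&\beta\\-\bar\beta&0\end{pmatrix}.
\label{comm}
\end{equation}
It follows that {\em $\beta$ is of trace class for every $T$}. The number of particles is finite and the Bogolubov transformation is unitarily implementable.

The same equations give $\beta=\frac i2TW+o(T)$ in trace norm for small $T$. For Witten's metric $\hat\ell(k)=-i/[q\sinh(\pi k/q)]$, and so
\begin{equation}
N(T)=\frac{T^2}{4q^2}\int dk\,dk'\,
\frac{(\omega\omega'-kk'-m^2)^2}{\omega\omega'\sinh^2[\pi(k-k')/q]}+o(T^2).
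\label{short}
\end{equation}
The operator $W$ is odd under $x\to-x$, so the first order term in $\beta$ connects sine modes with cosine modes. It is absent from the matrix elements between two sine modes, which are the ones found in \cite{LCR} to be of order $T^2$.

\subsection{The late time rate}

We have $J_T-J=U^{-1}[J,U]=[U^{-1},J]U$ and $[U^{-1},J]=-[J,U]^*$. With (\ref{comm}) this gives
\begin{equation}
(J_T-J)^2=-4\,{\rm diag}\big(\overline{\beta^*\beta},\beta^*\beta\big),\qquad
(J-J_{-T})^2=-4\,{\rm diag}\big(\beta\beta^*,\overline{\beta\beta^*}\big).
\label{square}
\end{equation}

We also need a trace formula, of a type familiar from the theory of trace class commutators and from quantum transport \cite{CP}. Traces are unchanged on passing to an equivalent inner product, so we work in ${\cal H}^4$. There $U(t)$ is multiplication by $e^{-iEt}$ in a spectral representation with $E=\epsilon\omega\in\R$. The multiplicity is $4$ for $|E|>m$ and $2$ for $|E|<m$.

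Write $B=\sum_n\lambda_n|e_n\rangle\langle e_n'|$ with unit vectors $e_n,e'_n$ and $\sum|\lambda_n|<\infty$, and define the integrable matrix function $B(E)=\sum_n\lambda_n|e_n(E)\rangle\langle e_n'(E)|$. If $f(E)$ and $g(E)$ are bounded, (\ref{duh}) and Plancherel's theorem give
\begin{equation}
\langle g,\Delta f\rangle=\sum_n\lambda_n\int_{-\infty}^\infty\! dt\,
\langle U(t)g,e_n\rangle\langle e_n',U(t)f\rangle
=2\pi\!\int dE\,\langle g(E),B(E)f(E)\rangle .
\end{equation}
The sum and the integral may be interchanged because both factors are square integrable in $t$, uniformly in $n$. Hence $\Delta(E)=2\pi B(E)$ almost everywhere. For any bounded $D$ commuting with $U$ we conclude that
\begin{equation}
\tr(DB)=\int\frac{dE}{2\pi}\,\tr\big[D(E)\Delta(E)\big].
\label{trace}
\end{equation}

By (\ref{duh}) and (\ref{square}),
\begin{equation}
N(T)=-\frac18\int_0^T\!dt\int_0^T\!dt'\,\tr(BB_{t-t'}).
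\end{equation}
The function $\tr(BB_t)$ is continuous and even, so
\begin{equation}
\frac{dN}{dT}=-\frac18\tr\big[B(J_T-J_{-T})\big].
\end{equation}
Since $B$ is of trace class and $J_T-J_{-T}\to\Delta$ strongly and boundedly, the right side tends to $-\frac18\tr(B\Delta)$. We evaluate this with (\ref{trace}) and (\ref{Delta}). Each frequency $\omega>m$ occurs eight times, and therefore
\begin{equation}
\lim_{T\to\infty}\frac{dN}{dT}=-\frac18\cdot8\int_m^\infty\frac{d\omega}{2\pi}\,\big(-4\nu(\omega)\big)
=4\int_m^\infty\frac{d\omega}{2\pi}\,\nu(\omega).
\end{equation}
This proves (\ref{main}). For Witten's black hole (\ref{grey}) gives
\begin{equation}
\lim_{T\to\infty}\frac{dN}{dT}=\frac1\pi\int_m^\infty d\omega\,
\frac{e^{-2\pi\omega/q}\,\sinh\big(2\pi\sqrt{\omega^2-m^2}/q\big)}
{\sinh^2\big[\pi(\omega+\sqrt{\omega^2-m^2})/q\big]} .
\end{equation}
The rate per unit proper time of an observer at $x_0>0$ is obtained on dividing by $\ell(x_0)$.

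\subsection{Spectrum and statistics}

Let $\chi$ be real and as in section V, and let $n\ge1$. Substituting $J-J_{-T}=\int_0^TB_{-t}\,dt$ for one factor, we find
\begin{equation}
\frac1T\tr\big[\chi(\Omega)(J-J_{-T})^{2n}\big]
=\int_0^1ds\,\tr\big[\chi_{sT}\,(J_{sT}-J_{(s-1)T})^{2n-1}B\big].
\end{equation}
The integrand is bounded because of (\ref{bounded}). For $0<s<1$ it tends to $\tr(\chi_\infty\Delta^{2n-1}B)$. By (\ref{chi}) the trace of $\chi_\infty(E)$ is $2[\chi(\omega)+\chi(\infty)]$ for each of $E=\pm\omega$, $\omega>m$. Equations (\ref{trace}), (\ref{Delta}) and (\ref{square}) then give
\begin{equation}
\lim_{T\to\infty}\frac1T\tr\big[\chi(\Omega)F(\beta\beta^*)\big]
=2\int_m^\infty\frac{d\omega}{2\pi}\,\big[\chi(\omega)+\chi(\infty)\big]F\big(\nu(\omega)\big)
\label{szego}
\end{equation}
for $F(z)=z^n$.

The spectrum of $\beta\beta^*$ stays in a fixed bounded interval, and $\tr\beta\beta^*=O(T)$. Uniform approximation of $F(z)/z$ by polynomials therefore extends (\ref{szego}) to every $F$ for which $F(z)/z$ is continuous on $[0,\infty)$.

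With $F(z)=z$, equation (\ref{szego}) is the energy distribution of the particles on the second surface. Half of them have the Hawking spectrum of two exterior regions. The other half have energies which exceed any fixed bound as $T\to\infty$. This second half comes from the term $1-P_\pm$ in (\ref{chi}), that is, from wave packets which approach $x=0$, and it accounts for the remaining factor of two in (\ref{main}).

With $\chi=1$ we obtain the statistics. In a suitable basis the first vacuum is a product of squeezed oscillator states whose mean occupation numbers are the eigenvalues of $\beta\beta^*$ \cite{Berezin}. If $\hat N$ is the number operator of the second surface, then for $0\le\sigma\le1$
\begin{equation}
\langle0_1|\sigma^{\hat N/2}|0_1\rangle=\det\big[1+(1-\sigma)\beta\beta^*\big]^{-1/2},
\end{equation}
where $\sigma^0=1$. It follows from (\ref{szego}) that
\begin{equation}
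\lim_{T\to\infty}\frac1T\ln\langle0_1|\sigma^{\hat N/2}|0_1\rangle
=-2\int_m^\infty\frac{d\omega}{2\pi}\,\ln\big[1+(1-\sigma)\nu(\omega)\big].
\label{stat}
\end{equation}
The right side is the generating function per unit time of two independent beams with the known statistics of black hole emission \cite{BM}. At $\sigma=0$ it gives the exponential decay rate of the vacuum persistence probability $|\langle0_2|0_1\rangle|^2$. For earlier discussions of vacuum persistence near a horizon see \cite{KH}.

\subsection{A reflecting horizon}

Finally we replace $\ell$ by $|\ell|$. Each parity now obeys $\partial_T\phi_j=p_j$ and $\partial_Tp_j=-h^2\phi_j$ on its own. The case $j=o$ is that of the sine modes. The norm and the splitting are still given by (\ref{JM}), but the evolution of $(u_j,v_j)$ is
\begin{equation}
U_j(T)=\begin{pmatrix}\cos Th&\gamma_j(h)\sin Th\\-\gamma_j(h)^{-1}\sin Th&\cos Th\end{pmatrix}.
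\end{equation}
This is bounded for each $T$, so it defines a Bogolubov transformation. A direct multiplication gives
\begin{equation}
[J_H,U_j(T)]=\pm\,2i\,\frac{\sin Th}{\sinh(\pi h/\kappa)}\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
with the upper sign for $j=o$.

Take $f\in(1-P_+){\cal H}^2$ and let $f_t=e^{-ith}f$, which tends weakly to zero as $t\to+\infty$. Along such vectors $M_j$ and $M_j^{-1}$ tend to $1$, by section V. Also $U_j(T)$ commutes with $h$ and $P_+$. Hence
\begin{equation}
\|f_t\|\to\|f\|_{{\cal H}^2},\qquad
\big\|[J,U_j(T)]f_t\big\|\to2\left\|\frac{\sin Th}{\sinh(\pi h/\kappa)}\,f\right\|_{{\cal H}^2}.
\end{equation}
The projection $1-P_+$ is nonzero at every frequency, so $f$ may be concentrated near any $\omega>0$. By (\ref{comm}) the distance of $\beta$ from the compact operators therefore satisfies
\begin{equation}
\|\beta\|_{\rm ess}\ge\sup_{\omega>0}\frac{|\sin\omega T|}{\sinh(\pi\omega/\kappa)}=\frac{\kappa|T|}{\pi}.
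\end{equation}
Thus {\em for a reflecting horizon $\beta$ is not compact for any $T\neq0$}. With either sine or cosine modes, infinitely many particles are created and the transformation is not unitarily implementable.

\section{Conclusions}

Whether the vacua of a stationary observer lie in one Fock space is decided at the horizon. With a reflecting horizon, the Fock representations on any two distinct surfaces are inequivalent. With the smooth continuation they are all equivalent, and the particle creation found in \cite{LCR} can be followed for all times. The total number begins quadratically and ends by growing at the rate (\ref{main}). Its spectrum and statistics, (\ref{szego}) and (\ref{stat}), identify this creation at late times with the Hawking effect, each emitted quantum being matched by one of unbounded energy.

The proofs require a nonzero mass and a rapid approach to flatness, and we have not estimated how fast the late time limits are reached. The corresponding questions for massless fields and for higher dimensional black holes are not answered here.

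\end{document}
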